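\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\partial}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title{Morse quasiflats from highest abelian subgroups}
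\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kleiner and Stadler conjectured that highest abelian subgroups of Coxeter groups, Artin groups and Deligne groups are Morse quasiflats. We prove this for all Coxeter groups, for Artin groups of type FC, including the spherical ones, and for the Deligne groups of all restrictions of reflection arrangements and all simplicial line arrangements. In particular it holds for every crystallographic arrangement. The main tool is a contraction theorem for abelian subgroups of groups acting on Garside lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Huang, Kleiner and Stadler \cite{HKS} extended the notion of a Morse quasigeodesic to quasiflats of any dimension. Roughly, a $k$-dimensional quasiflat is Morse if its spheres of radius $r$ cannot be filled with volume $O(r^k)$ away from their centers. Morse quasiflats are preserved by quasi-isometries and obey a Morse lemma. To apply this theory to a given group, one needs to know which of its abelian subgroups are Morse.

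There is an evident obstruction. A finitely generated free abelian subgroup is \emph{highest} if none of its finite index subgroups lies in a free abelian subgroup of larger rank \cite{WW}. Only highest subgroups can be Morse. The converse is a closing statement: it asserts that a geometric flat direction transverse to the subgroup always comes from a commuting element. It fails for some lattices in products of trees \cite{RR}. It holds for virtually compact special groups and, using work of Behrstock and Dru\c tu \cite{BD}, for mapping class groups \cite[Corollary 1.20, Theorem 1.21]{HKS}.

By a \emph{Deligne group} we mean the fundamental group of the complexified complement of a real simplicial hyperplane arrangement \cite{De}.

\begin{conjecture}[{\cite[Conjecture 1.22]{HKS}}]\label{conj}
Highest abelian subgroups of Coxeter groups, Artin groups and Deligne groups are Morse quasiflats.
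\end{conjecture}

The authors of \cite{HKS} expected the Coxeter case to yield to existing methods, and the other two cases to need new ones. We prove the following.

\begin{thm}\label{thm_main}
Let $\Gamma$ be one of the following groups:
\begin{enumerate}[label=(\alph*)]
\item a finitely generated Coxeter group;
\item an Artin group of type FC, for instance one of spherical type;
\item the Deligne group of a simplicial arrangement, each of whose irreducible factors has rank at most three or is a restriction of a real reflection arrangement.
\end{enumerate}
For a free abelian subgroup $A\le\Gamma$ of rank $k\ge 1$ the following are equivalent:
\begin{enumerate}
\item $A$ is highest;
\item $A$ is a Morse quasiflat;
\item $A$ does not lie in a bounded neighborhood of a $(k+1)$-dimensional quasiflat.
\end{enumerate}
\end{thm}

Irreducible crystallographic arrangements of rank greater than three are restrictions of Weyl arrangements \cite{CH,CL}. Hence (c) includes all crystallographic arrangements. It also includes all simplicial arrangements of lines in $\R P^2$, and no classification of these is used.

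\subsection{A criterion for Garside lattices}

The core of Theorem~\ref{thm_main} is an order theoretic statement. The setting is that of weak Garside groups, in the form used in \cite{HH}.

\begin{definition}\label{def_garside}
A \emph{Garside lattice} $(L,G,\Delta)$ consists of a lattice $(L,\le)$, a group $G$ acting on it by automorphisms, freely and with finitely many orbits, and a central element $\Delta\in G$, such that:
\begin{enumerate}
\item $x<\Delta x$ and the interval $[x,\Delta x]$ is finite, for all $x\in L$;
\item for all $x,y\in L$ there is $j\in\Z$ with $x\le\Delta^jy$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def_upp}
A Garside lattice has \emph{uniform positive powers} if for every $g\in G$ there is $N\ge1$ with the following property. If $u\in L$ satisfies $u\le g^mu$ for some $m\ge1$, then $u\le g^{Nj}u$ for all sufficiently large $j$.
\end{definition}

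The point is that $N$ does not depend on $u$. Both $m$ and the threshold for $j$ may depend on it.

\begin{thm}\label{thm_criterion}
Let $(L,G,\Delta)$ be a Garside lattice with uniform positive powers. Then every highest abelian subgroup of $G$ is a Morse quasiflat. If it has rank $k$, then for large $r$ the fillings in Definition~\ref{def_morse} have mass at least a constant times $r^{k+1}/\log r$.
\end{thm}

\begin{thm}\label{thm_upp}
The Garside lattice of any arrangement as in Theorem~\ref{thm_main}(c) has uniform positive powers.
\end{thm}

The hypothesis in Theorem~\ref{thm_criterion} cannot be dropped, see Remark~\ref{rmk_trees}.

\subsection{Earlier work and remaining cases}

The results of \cite{HKS} quoted above cover right-angled Artin and Coxeter groups and, by way of punctured spheres, braid groups. They use hyperplanes and the Nielsen--Thurston classification. Theorem~\ref{thm_criterion} uses neither, and it needs no description of the abelian subgroups.

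Calvez and Wiest \cite{CaW} proved that Morse elements of Garside groups are strongly contracting. Our contraction theorem, Proposition~\ref{prop_contraction}, starts instead from an algebraic hypothesis and holds in every rank. Definition~\ref{def_upp} is close in spirit to the uniformity phenomenon for rigid conjugates of powers studied in \cite{CGGW}. Lemma~\ref{lem_cocompact} is a simple relative of the cocompactness theorems for highest subgroups in \cite{WW,AH}, and the sublattice $M$ in Section~\ref{sec_flat} is a version of a simultaneous summit set, compare \cite{LL}. The fact that the Lawrence--Krammer representation detects positivity is due to Krammer \cite{Kr1}, and was extended to types $D$ and $E$ in \cite{CoW,Di}.

We do not prove Conjecture~\ref{conj} in full. Artin groups that are not of type FC are not treated. Neither are irreducible simplicial arrangements of rank at least four that are not restrictions of reflection arrangements. The only such arrangements known to us are two in $\R^4$, with $27$ and $28$ hyperplanes \cite{GrS}. The passage from spherical type to type FC uses the recent preprint \cite{OAI} on intersections of parabolic subgroups. Nothing else in the paper depends on it.

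\subsection{Structure of the paper}

Section~\ref{sec_discussion} outlines the arguments and Section~\ref{sec_prelim} collects background. Theorem~\ref{thm_criterion} is proved in Sections~\ref{sec_flat} and~\ref{sec_contraction}. Theorem~\ref{thm_upp} is proved in Section~\ref{sec_upp}, which can be read directly after Section~\ref{sec_prelim}. Section~\ref{sec_fc} treats Artin groups of type FC. Section~\ref{sec_coxeter} treats Coxeter groups and completes the proof of Theorem~\ref{thm_main}.

\section{Discussion of proofs}\label{sec_discussion}

\subsection*{Proof of Theorem~\ref{thm_criterion}}
A highest subgroup $A$ has an orbit $A\cdot o\subset L$ on which the order is given by a rational polyhedral cone $\cC$, and there is a monotone coarse projection to this orbit. Suppose that a set which is far from the orbit, compared with its diameter, projects onto a large ball. From meets and joins of its points we build an order preserving copy of the orbit which runs parallel to it at a large distance. Pigeonholing gives a point $u$ far from the orbit such that every element of $\cC\cap A$ has a power moving $u$ upwards.

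The exponents are not controlled at this stage, and in products of trees they can indeed be unbounded. With uniform positive powers we can squeeze $u$ between two points that have small displacement under a fixed finite index subgroup of $A$. Since $A$ is highest, such points are close to the orbit. This is a contradiction.

Now cut a filling into clusters of small diameter. No cluster projects onto a large ball near the center. So the interfaces between the clusters must project densely there, and this forces the filling to be large.

\subsection*{Proof of Theorem~\ref{thm_upp}}
In a spherical Artin group, an element is positive exactly when its Lawrence--Krammer matrix has no pole at $t=0$. If some power of $h$ is positive, the polar parts of the matrices $h^j$ form a linear recurrence sequence whose characteristic roots depend only on the conjugacy class of $h$. In characteristic zero this bounds the period of vanishing. In rank three no such representation is needed. There we show that an element permutes a poset of ideals whose intervals are unions of two chains, and such a poset has almost no symmetry.

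\section{Preliminaries}\label{sec_prelim}

\subsection{Morse quasiflats}
Each group $\Gamma$ we consider is biautomatic or $\mathrm{CAT}(0)$, and acts properly and cocompactly on a contractible simplicial complex $X$. Its asymptotic cones have Lipschitz bicombings, and its finitely generated abelian subgroups are undistorted \cite{GS,BH}. Let $A\le\Gamma$ be free abelian of rank $k\ge1$. Give $E=A\otimes\R$ a Euclidean structure and choose an $A$-equivariant Lipschitz map $\Phi\colon E\to X$. Its image $Q$ is a quasiflat.

Chains and cycles are integral currents \cite{AK}. We write $\|T\|$ for the mass measure of $T$ and $\M(T)$ for its total mass.

\begin{definition}[{\cite[Definition 1.2, Section 6.2]{HKS}}]\label{def_morse}
The subgroup $A$ is \emph{Morse} if for every $D>1$ there is a function $\beta(r)\to\infty$ with the following property. Let $x\in E$, and let $\sigma$ be a compactly supported $(k-1)$-cycle which is nontrivial in $\tilde H_{k-1}(E\setminus B_x(r))$ and has mass at most $Dr^{k-1}$. Then every compactly supported chain $\tau$ in $X\setminus B_{\Phi(x)}(r/D)$ with $\D\tau=\Phi_\#\sigma$ has $\M(\tau)\ge\beta(r)r^k$.
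\end{definition}

\begin{thm}[{\cite[Theorem 1.12, Remark 1.14]{HKS}}]\label{thm_hks}
The following are equivalent, where $X_\om$ ranges over the asymptotic cones with base points in $Q$.
\begin{enumerate}
\item $A$ is Morse.
\item Every $k$-cycle $T$ in $X_\om$ satisfies $\|T\|(Q_\om)=0$.
\item For all $p\in Q_\om$ the map $\tilde H_{k-1}(Q_\om\setminus\{p\})\to\tilde H_{k-1}(X_\om\setminus\{p\})$ is injective.
\end{enumerate}
\end{thm}

Condition (2) is the piece property of \cite{HKS}, because two fillings of one cycle differ by a cycle. Condition (3) is full support. In particular, being Morse does not depend on $X$ or $\Phi$, and is unchanged when $\Gamma$ or $A$ is replaced by a commensurable group. Being highest is also unchanged by these replacements.

\subsection{Garside lattices}
For a Garside lattice $(L,G,\Delta)$ put
\[
\de(x,y)=\min\{j\in\Z: x\le\Delta^jy\},\qquad d(x,y)=\max\{\de(x,y),\de(y,x)\}.
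\]
Since $x\le\Delta^jx$ only for $j\ge0$, the minimum exists and $\de(x,x)=0$. The function $\de$ is $G$-invariant, satisfies the triangle inequality, and
\[
\de(x\vee x',y)=\max\{\de(x,y),\de(x',y)\}.
\]
Thus $d$ is a metric, and its ball of radius $j$ about $x$ is $[\Delta^{-j}x,\Delta^jx]$.

\begin{lem}\label{lem_basic}
\begin{enumerate}
\item All intervals in $L$ are finite.
\item A nonempty subset of $L$ which is bounded above has a join, and this is the join of a finite subset. The same holds for meets.
\item $G$ is torsion-free, biautomatic and quasi-isometric to $(L,d)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\le y\le\Delta^lx$, the points $y_j=y\wedge\Delta^jx$ satisfy
\begin{equation}\label{eq_chain}
y_0=x,\qquad y_l=y,\qquad y_j\le y_{j+1}\le\Delta y_j.
\end{equation}
This gives (1), and (2) follows. A finite subgroup fixes the join of an orbit, so it is trivial. The points $(y\wedge\Delta^jx)\vee\Delta^{-j}x$, $0\le j\le d(x,y)$, show that $d$ is the metric of a connected graph. Pairwise intersecting intervals of a lattice, finitely many at a time, contain the join of their lower endpoints. So this locally finite graph is a Helly graph, as observed in \cite{HO}, and $G$ is biautomatic by \cite{CCGHO}.
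\end{proof}

\subsection{The lattice of a simplicial arrangement}\label{subsec_deligne}
Let $\cA$ be a simplicial arrangement in $\R^n$. Consider the directed graph with a vertex for each chamber and an edge for each ordered pair of adjacent chambers. A directed path is \emph{minimal} if it crosses no hyperplane twice. The \emph{Deligne groupoid} is the free groupoid on this graph, modulo the identification of minimal paths with equal endpoints. A morphism is \emph{positive} if it is represented by a directed path. The number of times such a path crosses each hyperplane depends only on the morphism.

Let $L=L(\cA)$ be the set of morphisms starting at a base chamber, with $x\le y$ if $x^{-1}y$ is positive. The Deligne group $\Gamma_{\cA}$ is the vertex group at the base chamber, and it acts on $L$ from the left. Let $\Delta x$ be $x$ followed by a minimal path to the opposite chamber. We use the following results of Deligne \cite{De}, see also \cite{Ch,HO}.

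\begin{enumerate}[label=(D\arabic*)]
\item The group $G=\langle\Gamma_{\cA},\Delta\rangle$ contains $\Gamma_{\cA}$ with index two, and $(L,G,\Delta)$ is a Garside lattice. We have $x\le y\le\Delta x$ if and only if $x^{-1}y$ is represented by a minimal path.
\item Every nontrivial positive morphism has a \emph{normal form} $u_1\cdots u_l$. Here the $u_i$ are nontrivial minimal paths, and every wall of the chamber between $u_i$ and $u_{i+1}$ which is crossed by $u_{i+1}$ is also crossed by $u_i$. For any such expression, $u_1$ is the largest minimal prefix.
\item If $\cA$ is a reflection arrangement, then $L$ is the corresponding Artin group with the prefix order, and $\Gamma_{\cA}$ is the pure Artin group acting by left multiplication.
\end{enumerate}

An element $y'$ \emph{covers} $y$ if $y<y'$ and nothing lies strictly between them. Each $y\in L$ has exactly $n$ covers, one for each wall of its final chamber, and they lie in $[y,\Delta y]$. Moreover,
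\begin{equation}\label{eq_recross}
\text{if } x<y\le\Delta x,\text{ then some cover of }y\text{ is not below }\Delta x.
\end{equation}
Indeed, one can cross back over the last wall of a minimal path representing $x^{-1}y$.

\section{The flat of a highest abelian subgroup}\label{sec_flat}

In this section and the next, $(L,G,\Delta)$ is a Garside lattice and $A\le G$ is highest of rank $k$. The group $\langle A,\Delta\rangle$ is free abelian, so it contains $A$ with finite index. We may therefore assume $\Delta\in A$. We write $A$ additively, as a lattice in $E=A\otimes\R$. Its action is denoted $a\cdot x$, and $z\in A$ is the element acting as $\Delta$.

\begin{lem}\label{lem_cocompact}
Let $a_1,\dots,a_k$ generate a finite index subgroup $A'\le A$, and let $K\ge0$. Then
\[
\{x\in L: d(x,a_i\cdot x)\le K\text{ for all }i\}
\]
is an $A$-invariant sublattice consisting of finitely many $A$-orbits.
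\end{lem}

\begin{proof}
For integral $K$ the defining conditions read $\Delta^{-K}x\le a_i\cdot x\le\Delta^Kx$. They are preserved by $A$, by meets and by joins.

Let $Z$ be the centralizer of $A'$ in $G$. Write a point of the set as $gx_0$, with $x_0$ in a fixed finite set of orbit representatives. The elements $g^{-1}a_ig$ move $x_0$ by at most $K$, so they take finitely many values. Two points with the same $x_0$ and the same values lie in one $Z$-orbit. It remains to show that $Z/A'$ is finite.

The centralizer of a finite subset of a biautomatic group is biautomatic \cite{GS}, and so is the quotient of a biautomatic group by a central subgroup \cite{Mo}. An infinite automatic group has an element of infinite order \cite[Example 2.5.12]{Ep}. If $Z/A'$ were infinite, a lift of such an element would generate $\Z^{k+1}$ together with $A'$. This is impossible because $A$ is highest.
\end{proof}

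Fix a nonempty sublattice $M$ as in Lemma~\ref{lem_cocompact}, with $A'=A$.

\begin{lem}\label{lem_cone}
There are a point $o\in M$ and a rational polyhedral cone $\cC\subset E$ such that, for $a,b\in A$,
\begin{equation}\label{eq_order}
a\cdot o\le b\cdot o\iff b-a\in\cC.
\end{equation}
The cone $\cC$ contains no line, and $z$ lies in its interior.
\end{lem}

\begin{proof}
Make $M$ a directed graph, with an edge from $x$ to $y$ whenever $x<y\le\Delta x$. The quotient $M/A$ is a finite directed graph. A closed directed path in it lifts to a path from some $x$ to $c\cdot x$, and we call $c\in A$ its label. Let $c_1,\dots,c_l$ be the labels of the simple directed cycles, and let $\cC$ be the cone they span. Choose $x_i\in M$ with $x_i\le c_i\cdot x_i$.

If $x\in M$ and $x\le a\cdot x$, then \eqref{eq_chain} gives a directed path in $M$ from $x$ to $a\cdot x$. Its image in $M/A$ decomposes into simple cycles. Hence $a\in\cC$.

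Now fix $x\in M$. The function $a\mapsto\de(x,a\cdot x)$ is subadditive, and it is at most $2d(x,x_i)$ on the nonnegative multiples of $c_i$. Each $a\in\cC\cap A$ is a sum of such multiples and an element of a fixed finite set. So the function is bounded above on $\cC\cap A$, which means that $(\cC\cap A)\cdot x$ is bounded below. Let $o$ be its meet. Then $o\in M$ by Lemma~\ref{lem_basic}(2), and $o\le a\cdot o$ for $a\in\cC\cap A$. This proves \eqref{eq_order}.

If $\cC$ contained a line, there would be $a\ne0$ in $A$ with $\pm a\in\cC$, and $a$ would fix $o$. Finally, for each $a\in A$ we have $jz+a\in\cC$ for large $j$, so $z$ is an interior point.
\end{proof}

Write $\cC=\bigcap_i\{\chi_i\ge0\}$, with one linear form $\chi_i$ for each facet, normalized by $\chi_i(z)=1$. Then $|v|=\max_i|\chi_i(v)|$ is a norm on $E$, and $d(a\cdot o,b\cdot o)=\lceil|a-b|\rceil$.

\begin{definition}
For $p\in L$ let $\pi(p)$ be the least element of $M$ above $p$.
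\end{definition}

It exists by Lemma~\ref{lem_basic}(2). The map $\pi\colon L\to M$ is an order preserving $A$-equivariant retraction. Since it commutes with $\Delta$, it is $1$-Lipschitz.

\section{Contraction and divergence}\label{sec_contraction}

We now assume that $(L,G,\Delta)$ has uniform positive powers.

\subsection{Points moved upwards by powers}

\begin{prop}\label{prop_near}
There is an integer $R$ with the following property. Suppose $u\in L$, and for every $b\in\cC\cap A$ there is $m\ge1$ with $u\le(mb)\cdot u$. Then $d(u,A\cdot o)\le R$.
\end{prop}

\begin{proof}
For each $i$ choose linearly independent $b_{i1},\dots,b_{i,k-1}\in\cC\cap A$ in the kernel of $\chi_i$. Let $N$ be a common multiple of the integers that Definition~\ref{def_upp} assigns to these finitely many elements. Let $B_i$ be the group with basis $Nb_{i1},\dots,Nb_{i,k-1}$. The subgroup
\[
A'=\bigcap_i\,(B_i+\Z z)
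\]
has finite index in $A$ and contains $z$. Put
\[
M'=\{x\in L: x\le a\cdot x\text{ for all }a\in\cC\cap A'\}.
\]
For $a\in A'$ both elements $\lceil|a|\rceil z\pm a$ lie in $\cC\cap A'$. Hence $d(x,a\cdot x)\le\lceil|a|\rceil$ for $x\in M'$. By Lemma~\ref{lem_cocompact}, $M'$ lies in the $R_0$-neighborhood of $A\cdot o$ for some integer $R_0$. None of these choices depends on $u$.

Let $u$ be as in the statement. There is $j_0$ such that $u\le(jNb_{il})\cdot u$ for all $i,l$ and all $j\ge j_0$. Thus $u\le b\cdot u$ whenever all coordinates of $b\in B_i$ are at least $j_0$. It follows that
\begin{equation}\label{eq_directed}
\text{finite subsets of }B_i\cdot u\text{ have upper and lower bounds in }B_i\cdot u.
\end{equation}
Define
\[
u^-=\bigwedge_{a\in\cC\cap A'}a\cdot u,\qquad u^+=\bigvee_{a\in\cC\cap A'}(-a)\cdot u.
\]
These exist, because $u$ is at finite distance from $o$ and $(-a)\cdot o\le o\le a\cdot o$. They lie in $M'$, and $u^-\le u\le u^+$. Choose $a^\pm\in A$ with $d(u^\pm,a^\pm\cdot o)\le R_0$.

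Fix $i$. Each $a\in\cC\cap A'$ has the form $b+jz$ with $b\in B_i$ and $j=\chi_i(a)\ge0$. Therefore $a\cdot u\ge b\cdot u$ and $(-a)\cdot u\le(-b)\cdot u$. The meet $u^-$ and the join $u^+$ are attained on finite subsets. So \eqref{eq_directed} gives $b',b''\in B_i$ with $b'\cdot u\le u^-$ and $u^+\le b''\cdot u$. Hence $u^+\le(b''-b')\cdot u^-$, and
\[
a^+\cdot o\le(2R_0z+b''-b'+a^-)\cdot o.
\]
As $\chi_i$ vanishes on $B_i$, \eqref{eq_order} gives $\chi_i(a^+-a^-)\le2R_0$.

This holds for all $i$, so $a^+\cdot o\le\Delta^{2R_0}(a^-\cdot o)$. We conclude that
\[
\Delta^{-R_0}(a^-\cdot o)\le u^-\le u\le u^+\le\Delta^{3R_0}(a^-\cdot o),
\]
and we can take $R=3R_0$.
\end{proof}

\subsection{The contraction property}

\begin{prop}\label{prop_contraction}
For every integer $C\ge0$ there is $T$ with the following property. Let $Y\subset L$ be a nonempty finite set with $d(Y,A\cdot o)\ge\diam Y+T$. Then for every $a_0\in A$ there is $a\in A$ with $|a-a_0|\le T$ and $d(a\cdot o,\pi(Y))>C$.
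\end{prop}

\begin{proof}
Suppose not. After translating, we obtain finite sets $Y_n$ such that $d(Y_n,A\cdot o)\ge\diam Y_n+n$, and every $a\cdot o$ with $|a|\le n$ is within $C$ of $\pi(Y_n)$. Let $p_n$ be the join of $Y_n$, and put $s=2C+2R+1$. Define $f_n\colon A\to L$ by
\[
f_n(a)=\bigl(p_n\wedge a\cdot o\bigr)\vee\Delta^{-s}(a\cdot o).
\]
Then $f_n(a)\in[\Delta^{-s}(a\cdot o),a\cdot o]$, and $f_n(a)\le f_n(b)$ whenever $b-a\in\cC$. We claim that
\begin{equation}\label{eq_far}
d(f_n(a),A\cdot o)>R\qquad\text{if }n\ge\max\{|a|,s\}.
\end{equation}

Choose $y\in Y_n$ with $d(\pi(y),a\cdot o)\le C$. Since $y\le\pi(y)$, we have $\de(y,a\cdot o)\le C<n$. So the distance from $y$ to $a\cdot o$ is attained in the other direction, and $\de(a\cdot o,y)\ge\diam Y_n+n$. As $\de(p_n,y)\le\diam Y_n$, it follows that $\de(a\cdot o,p_n)\ge n$.

Put $q=p_n\wedge a\cdot o$ and $l=\de(a\cdot o,q)\ge n\ge s$. Then $\de(f_n(a),q)=l-s$, so the triangle inequality gives
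\begin{equation}\label{eq_deep}
\de(a\cdot o,f_n(a))\ge s.
\end{equation}
On the other hand $\Delta^{-C}y\le q\le f_n(a)$. If $d(f_n(a),b\cdot o)\le R$ for some $b\in A$, then $y\le\Delta^{C+R}(b\cdot o)$. The right hand side lies in $M$, so it is also above $\pi(y)$. Therefore
\[
a\cdot o\le\Delta^C\pi(y)\le\Delta^{2C+R}(b\cdot o)\le\Delta^{2C+2R}f_n(a).
\]
This contradicts \eqref{eq_deep} and proves \eqref{eq_far}.

Intervals are finite, so a subsequence of $(f_n)$ converges pointwise to a map $f$. The function $a\mapsto(-a)\cdot f(a)$ takes values in the finite set $[\Delta^{-s}o,o]$. It takes some value $u$ on a set $S\subset A$ of positive upper density. By \eqref{eq_far}, $d(u,A\cdot o)>R$.

Let $0\ne b\in\cC\cap A$. A set meeting each coset of $\Z b$ at most once has density zero. So $S$ contains two points $a$ and $a+mb$ with $m\ge1$. The inequality $f(a)\le f(a+mb)$ says that $u\le(mb)\cdot u$. Now Proposition~\ref{prop_near} gives $d(u,A\cdot o)\le R$, a contradiction.
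\end{proof}

\subsection{Super-Euclidean divergence}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Let $G$ act properly and cocompactly on a contractible simplicial complex $X$, for example the clique complex of the Helly graph $(L,d)$. Let $\Phi$ and $Q$ be as in Section~\ref{sec_prelim}. We write $c$ for constants depending only on these data.

Choose a $G$-equivariant map $\psi\colon X^{(0)}\to L$ and an $A$-equivariant map $M\to A$. Both are quasi-isometries. Compose them with $\pi$ to obtain a map $X^{(0)}\to A$, and extend it affinely over simplices to $w\colon X\to E$. The map $w$ is Lipschitz and $A$-equivariant. Hence $w\circ\Phi$ is at bounded distance from the identity, and
\begin{equation}\label{eq_retract}
d(\xi,\Phi(w(\xi)))\le c\,(d(\xi,Q)+1)\qquad(\xi\in X).
\end{equation}
If $a\in A$ lies in the image of a simplex, then $a\cdot o$ is within a fixed distance $C$ of $\pi(\psi(\xi))$ for the vertices $\xi$ of that simplex. So Proposition~\ref{prop_contraction} provides $T_0$ such that:
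\begin{itemize}
\item[$(*)$] if $K$ is a finite subcomplex with $d(K,Q)\ge T_0(\diam K+1)$, then $w(K)$ contains no ball of radius $T_0$.
\end{itemize}

Let $D,x,r,\sigma,\tau$ be as in Definition~\ref{def_morse}, with $r$ large. The deformation theorem (see \cite[Section 10.3]{Ep}, and \cite[Appendix A]{BWY} for currents) replaces $\tau$ by a simplicial chain $\tau'$ in the $c$-neighborhood of $\spt\tau$. Its boundary is homologous to $\D\tau$ within the $c$-neighborhood of $\spt\D\tau$, and it involves
\begin{equation}\label{eq_count}
m\le c\,(\M(\tau)+Dr^{k-1})
\end{equation}
simplices. The cycle $\D w_\#\tau'$ is homologous to $\sigma$ within the $c$-neighborhood of $\spt\sigma$. Hence $w_\#\tau'$ has constant nonzero multiplicity on $B_x(r-c)$.

We divide the $m$ simplices into clusters by the ball growing method \cite{Aw}. Call two of them adjacent if they share a $(k-1)$-face, and let $J\ge1$ be an integer. Pick a simplex not yet used. Let $m_j$ be the size of the $j$-ball around it in the adjacency graph of the unused simplices. Since $m_0=1$ and $m_J\le m$, some $j<J$ satisfies $m_{j+1}\le m^{1/J}m_j$. Declare the $j$-ball a cluster, and repeat. A face shared by this cluster and a later one belongs to one of $m_{j+1}-m_j$ simplices. So the set $Z$ of $(k-1)$-faces shared by different clusters satisfies
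\begin{equation}\label{eq_faces}
\#Z\le(k+1)(m^{1/J}-1)\,m.
\end{equation}
Each cluster spans a subcomplex of diameter at most $cJ$.

Suppose a point $\xi$ of a cluster has $w(\xi)\in B_x(\eps r)$. By \eqref{eq_retract},
\[
r/D-c\le d(\xi,\Phi(x))\le c\,(d(\xi,Q)+1+\eps r).
\]
If $\eps=\eps(D)<1/2$ is small and $r$ is large, this gives $d(\xi,Q)\ge\eps r$. Take $J=\lfloor\eps'r\rfloor$ with $\eps'>0$ small compared with $\eps/T_0$. Then $(*)$ applies to every cluster whose image meets $B_x(\eps r)$.

We claim that every $v\in B_x(\eps r)$ is within $T_0$ of the image of a face in $Z$. Otherwise, write $\tau'=\sum\tau_i$ according to the clusters. The boundary of $\tau_i$ is supported in $\bigcup Z\cup\spt\D\tau'$, so each $w_\#\tau_i$ has constant multiplicity on $B_v(T_0)$. One of these multiplicities is nonzero. The image of that cluster contains $B_v(T_0)$, contrary to $(*)$.

Images of faces have bounded diameter, so the claim gives $\#Z\ge(\eps r)^k/c$. If $m\le r^{k+1}$, then $m^{1/J}-1=O(\log r/r)$. So in every case \eqref{eq_faces} shows that $m$ is at least a constant times $r^{k+1}/\log r$. By \eqref{eq_count} the same holds for $\M(\tau)$.
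\end{proof}

\begin{remark}\label{rmk_trees}
For a locally finite tree with vertices of alternating types $0$ and $1$, consider the pairs $(v,j)$ with $j\in\Z$ congruent modulo $2$ to the type of $v$. They form a lattice, with $(v,j)\le(v',j')$ if $d(v,v')\le j'-j$. If $\Gamma$ acts freely and cocompactly on a product of two such trees, preserving factors and types, then $\Gamma\times\Z^2$ makes the product of the two lattices a Garside lattice. For the groups of \cite{RR} with a highest cyclic subgroup $\langle\gamma\rangle$, the subgroup $\langle\gamma\rangle\times\Z^2$ is highest but lies near a $4$-dimensional quasiflat. So Theorem~\ref{thm_criterion} is false without its hypothesis.
\end{remark}

\section{Uniform positive powers}\label{sec_upp}

If the condition of Definition~\ref{def_upp} holds for a positive power of $g$, then it holds for $g$. For an arrangement it therefore suffices to check it for $g\in\Gamma_{\cA}$. It passes to products of arrangements, since the order on the product is componentwise. Thus Theorem~\ref{thm_upp} follows from Propositions~\ref{prop_reflection}, \ref{prop_restriction} and~\ref{prop_rank3}.

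\subsection{Reflection arrangements}
Call a matrix over $\R[t^{\pm1}]$ \emph{polynomial} if its entries lie in $\R[t]$. The next lemma rests on the elementary part of the Skolem--Mahler--Lech theorem.

\begin{lem}\label{lem_recurrence}
For $g\in GL_\nu(\R[t^{\pm1}])$ there is $N\ge1$ with the following property. If $h$ is conjugate to $g$ in this group and $h^m$ is polynomial for some $m\ge1$, then $h^{Nj}$ is polynomial for all large $j$.
\end{lem}

\begin{proof}
We may assume that such an $h$ exists. Then the eigenvalues of $g$ are integral over $\R[t]$, so its characteristic polynomial $F$ has coefficients in $\R[t]$. Write $F=F_0+tF_1$, where $F_0$ has real coefficients and $F_1$ has coefficients in $\R[t]$. Let $\lambda_1,\dots,\lambda_s\in\mathbb C$ be the distinct nonzero roots of $F_0$. Choose $N$ divisible by the order of every root of unity of the form $\lambda_i/\lambda_{i'}$.

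Given $h$ and $m$, there is $e\ge1$ such that $t^eh^j$ is polynomial for all $j\ge0$. Since $F(h)=0$, the matrices
\[
F_0(h)^eh^j=(-t)^eF_1(h)^eh^j
\]
are polynomial. Fix a matrix entry and a negative power of $t$, and let $x_j\in\R$ be the corresponding coefficient of $h^j$. We have shown that $(x_j)$ satisfies the linear recurrence with characteristic polynomial $F_0^e$. Hence, for large $j$,
\[
x_{Nj}=\sum_\mu q_\mu(j)\mu^j,
\]
where the $q_\mu$ are polynomials and $\mu$ runs over the distinct numbers $\lambda_i^N$. By the choice of $N$, the numbers $\mu^m$ are still distinct. The sum vanishes for all large multiples $j$ of $m$, so every $q_\mu$ is zero. Only finitely many coefficients are involved, and the lemma follows.
\end{proof}

\begin{lem}\label{lem_krammer}
Let $B$ be an irreducible Artin group of spherical type, with positive monoid $B^+$. There is a representation $\rho\colon B\to GL_\nu(\R[t^{\pm1}])$ such that $x\in B^+$ if and only if $\rho(x)$ is polynomial.
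\end{lem}

\begin{proof}
First let $B$ have type $A$, $D$ or $E$. Let $\nu$ be the number of positive roots, and let $\Delta_B\in B^+$ be the fundamental element, which has length $\nu$. Take the Lawrence--Krammer representation of \cite[Theorem 1.2]{CoW}, with its second parameter specialized to a number in $(0,1)$. It has the following properties \cite[Sections 3 and 4]{CoW}.
\begin{enumerate}[label=(\roman*)]
\item The image of each standard generator is polynomial, and its determinant is a nonzero real multiple of $t$.
\item For $x\in B^+$, we have $\rho(x)\equiv0\pmod t$ if and only if $\Delta_B$ is a prefix of $x$.
\end{enumerate}
In the notation of \cite{CoW}, the rows of $\rho(x)$ that vanish modulo $t$ are indexed by the set of roots $x*\emptyset$. The largest inversion set contained in it is that of the first factor of the normal form of $x$. Property (ii) is a special case of this.

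By (ii), $\rho(\Delta_B)=tU$ with $U$ polynomial. By (i), $\det U$ is a nonzero constant, so $U\in GL_\nu(\R[t])$. An element $x\notin B^+$ has the form $\Delta_B^{-j}y$, where $j\ge1$ and $y\in B^+$ does not have $\Delta_B$ as a prefix. Then $t^j\rho(x)=U^{-j}\rho(y)$ is nonzero modulo $t$. So $\rho(x)$ is not polynomial.

In the other types, $B^+$ has an injective homomorphism $\phi$ to an Artin monoid of type $A$, $D$ or $E$ which preserves least common multiples \cite{Cr,Go}. Write $x\in B$ as $a^{-1}b$ with $a,b\in B^+$. If $\phi(x)$ is positive, then $\phi(a\vee b)=\phi(b)$. So $a\le b$, and $x$ is positive. We compose $\phi$ with the representation above.
\end{proof}

\begin{prop}\label{prop_reflection}
The lattice of a reflection arrangement has uniform positive powers.
\end{prop}

\begin{proof}
We may assume the arrangement is irreducible. By (D3) and Lemma~\ref{lem_krammer}, $u\le g^mu$ holds exactly when $\rho(u^{-1}gu)^m$ is polynomial. Apply Lemma~\ref{lem_recurrence} to $\rho(g)$.
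\end{proof}

\subsection{Restrictions}
Let $V\neq0$ be an intersection of hyperplanes of a simplicial arrangement $\cA$. The restriction $\cA^V$ consists of the hyperplanes $H\cap V$ of $V$ with $H\in\cA$ and $H\not\supset V$. It is again simplicial.

\begin{prop}\label{prop_restriction}
If $L(\cA)$ has uniform positive powers, so does $L(\cA^V)$.
\end{prop}

\begin{proof}
Fix a chamber $C_*$ of the arrangement $\{H\in\cA:H\supset V\}$. For a chamber $C$ of $\cA^V$, let $\theta C$ be the unique chamber of $\cA$ inside $C_*$ which has $C$ as a face. A hyperplane $H$ separates $\theta C$ from $\theta C'$ exactly when $H\not\supset V$ and $H\cap V$ separates $C$ from $C'$. So $\theta$ extends to a functor of Deligne groupoids taking minimal paths to minimal paths.

If a wall $H$ of the simplicial cone $\theta C$ does not contain $V$, then $H\cap V$ is a wall of its face $C$. This has two consequences. First, $\theta$ takes normal forms to normal forms. Second, if two minimal paths from $C$ cross no common wall of $C$, then their images cross no common wall of $\theta C$. By (D2), if two positive morphisms $a,b$ from $C$ have no nontrivial common prefix, then neither do $\theta a$ and $\theta b$.

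Since $L(\cA^V)$ has meets, every morphism can be written as $a^{-1}b$ with $a,b$ of this kind. If its image is positive, then $\theta a$ is a prefix of $\theta b$. Hence $\theta a$ is trivial, and so is $a$. Thus $\theta$ induces an equivariant map $L(\cA^V)\to L(\cA)$ such that $x\le y$ if and only if $\theta x\le\theta y$. The proposition follows.
\end{proof}

\subsection{Arrangements of rank at most three}

\begin{prop}\label{prop_rank3}
The lattice $L$ of a simplicial arrangement $\cA$ of rank at most three has uniform positive powers.
\end{prop}

\begin{proof}
Let $g\ne1$. We may assume that some positive power of $g$ moves some point upwards. Replacing $g$ by that power, we have $x_0<gx_0$ for some $x_0\in L$.

An \emph{ideal} is a nonempty subset of $L$ closed under finite joins and under passing to smaller elements. Let $I_0$ be the ideal of all points below some $g^jx_0$. Let $\cI$ be the set of ideals $I$ with $\Delta^{-l}I_0\subset I\subset\Delta^lI_0$ for some $l$, ordered by inclusion. It is closed under finite intersections, $g$ and $\Delta$ act on it, and $gI_0=I_0$. Every $I\in\cI$ contains an infinite increasing chain, so it has no maximal element.

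For $I\in\cI$ and $p\in L$, let $p_I$ be the largest element of $I$ below $p$. It exists by Lemma~\ref{lem_basic}(2). If $I\subsetneq I'$, then $p_I<p_{I'}$ as soon as $p$ is above some element of $I'\setminus I$. If $J\subset I\subset\Delta J$, then $p_J\le p_I\le\Delta p_J$, because $\Delta^{-1}p_I$ lies in $J$ and is below $p$.

Suppose that $I_1,\dots,I_s\in\cI$ properly contain $I\in\cI$, and any two of them intersect in $I$. For large $p$, the element $p_I$ has a cover $c_i\le p_{I_i}$. It lies in $I_i\setminus I$, since $c_i\le p$. Also, $p_I$ has a cover $c_0\in I$. Thus
\begin{equation}\label{eq_covers}
p_I\text{ has distinct covers }c_0\in I,\ c_1\in I_1,\ \dots,\ c_s\in I_s.
\end{equation}
Elements of $L$ have at most three covers. We deduce three facts about any $J\in\cI$.

\smallskip
(1) \emph{Chains in $[J,\Delta J]$ have bounded length.} For large $p$, a finite chain embeds in $[p_J,\Delta p_J]$, whose size is the number of chambers.

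(2) \emph{$J$ has at most two covers in $[J,\Delta J]$.} This follows from \eqref{eq_covers}.

(3) \emph{If $J\subsetneq I\subset\Delta J$, then $[I,\Delta J]$ is a chain.} Otherwise choose incomparable $I_1,I_2$ in this interval, and replace $I$ by $I_1\cap I_2$. For large $p$, \eqref{eq_covers} gives three covers of $p_I$ in $\Delta J$. We also have $p_J<p_I\le\Delta p_J$. By \eqref{eq_recross}, $p_I$ has a cover $c$ which is not below $\Delta p_J$. Now $\Delta^{-1}c\le p_I\le p$, while $\Delta^{-1}c\not\le p_J$. Hence $c\notin\Delta J$. So $c$ is a fourth cover, which is impossible.
\smallskip

It follows that $[J,\Delta J]\setminus\{J\}$ is the union of at most two finite chains $[I,\Delta J]$, with $I$ covering $J$. Put $h=g^2$, and call $J$ \emph{good} if $h$ fixes $[J,\Delta J]$ pointwise. Then $I_0$ is good, and so are its $\Delta$-translates. If $J$ is good and $J\subset I\subsetneq\Delta J$, then $h$ fixes $I$ and one of its covers in $[I,\Delta I]$. So it fixes all of them, and $I$ is good. For any $I\in\cI$, consecutive terms of the sequence $J_j=I\cap\Delta^jI_0$ satisfy $J_j\subset J_{j+1}\subset\Delta J_j$. The sequence runs from $\Delta^{-l}I_0$ to $I$. Therefore $h$ acts trivially on $\cI$.

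Finally, suppose $u\le g^mu$. Then $u\le h^mu$, and the points below some $h^{mj}u$ form an ideal in $\cI$. This ideal is $h$-invariant, so it contains $h^{-1}u$. That is, $u\le h^{mj+1}u$ for some $j\ge0$. The semigroup $\{l\ge1:u\le h^lu\}$ thus contains two coprime integers, and hence all large ones.
\end{proof}

\section{Artin groups of type FC}\label{sec_fc}

An Artin group $G$ with standard generating set $S$ has \emph{type FC} if every subset of $S$ without an infinite label generates a spherical Artin group. Such groups are torsion-free \cite{CD} and Helly, hence biautomatic \cite{HO}. We give $G$ its word metric. For $Y\subset S$ let $G_Y=\langle Y\rangle$. The conjugates of these subgroups are the \emph{parabolic} subgroups. An element is \emph{pure} if it is trivial in the Coxeter group. We use three facts.

\begin{enumerate}[label=(F\arabic*)]
\item There is a $1$-Lipschitz retraction $G\to G_Y$ which restricts to a homomorphism between the pure subgroups \cite{GP,CP,BP}.
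\item A parabolic subgroup of $G$ contained in $G_Y$ is a parabolic subgroup of $G_Y$ \cite{BP}. In particular, descending chains of parabolic subgroups stabilize.
\item Intersections of parabolic subgroups are parabolic \cite{OAI}.
\end{enumerate}

\begin{thm}\label{thm_fc}
Every highest abelian subgroup $A$ of rank $k\ge1$ in an Artin group $G$ of type FC is Morse.
\end{thm}

We argue by induction on $|S|$. The spherical case follows from Theorem~\ref{thm_criterion} and Proposition~\ref{prop_reflection}. Otherwise two generators $s,s'$ have label $\infty$, and
\[
G=G_{S\setminus\{s\}}*_{G_{S\setminus\{s,s'\}}}G_{S\setminus\{s'\}}.
\]
Let $\cT$ be the Bass--Serre tree. Its vertices $v$ and edges $e$ are cosets, denoted $X_v$ and $X_e$ when viewed as subsets of $G$. Let $\eta\colon G\to\cT$ send $X_e$ to the midpoint of $e$. Adjacent elements of $G$ go to midpoints of equal or adjacent edges.

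We may assume that $A$ is pure. Either $A$ acts by translations on a line in $\cT$, not all of them trivial, or it fixes a vertex. In both cases we verify Theorem~\ref{thm_hks}(2). Let $G_\om$ be an asymptotic cone, which after translation is based at $1$. Let $Q_\om$ be the limit of $A$, and let $T$ be a $k$-cycle in $G_\om$. Recall that $T$ has separable support, and that the mass measure of a rectifiable $k$-current vanishes on $\mathcal H^k$-null sets.

\subsection{Subgroups with an axis}
Suppose $A$ translates a line $\ell$. Let $P$ be the pointwise stabilizer of $\ell$. By (F2), (F3) and periodicity, $P$ is a proper parabolic subgroup, and there is $m$ such that $P$ is the pointwise stabilizer of any $m$ consecutive edges of $\ell$. Conjugating, we may assume $P$ is standard. Let $P^0$ be its pure subgroup and $r\colon G\to P$ the retraction.

Write $A=A_0\times\langle a\rangle$ with $A_0=A\cap P$. Since $a$ normalizes $P$, for $p\in P^0$ we have
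\begin{equation}\label{eq_normalizer}
apa^{-1}=r(apa^{-1})=r(a)\,p\,r(a)^{-1}.
\end{equation}
So $b=r(a)^{-1}a$ centralizes $P^0$. It translates $\ell$ as $a$ does, and $r(b)=1$. The abelian group $\langle A_0,r(a)\rangle\times\langle b\rangle$ contains $A$, hence has rank $k$. We may therefore replace $A$ by the commensurable group $A_0\times\langle b\rangle$. Then $A_0$ is highest in $P$. If $k\ge2$, it is Morse in $P$ by induction. If $k=1$, then $P$ is trivial.

Let $N=P^0\times\langle b\rangle$. Let $t\colon G\to\ell\cong\R$ be $\eta$ followed by the nearest point projection. The Lipschitz map $(r,t)\colon G\to P\times\R$ restricts to a quasi-isometry on $N$. So the limit $N_\om$ is bilipschitz to $P_\om\times\R$, with $t_\om$ as second coordinate, and $Q_\om=(A_0)_\om\times\R$.

The next lemma adapts an argument of \cite{DMS} for acylindrical actions on trees.

\begin{lem}\label{lem_constant}
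The function $t_\om$ is locally constant on $G_\om\setminus N_\om$.
\end{lem}

\begin{proof}
Suppose $d(g,g')\le K$ and $|t(g)-t(g')|>m+1$. A geodesic from $g$ to $g'$ meets the cosets of $m$ consecutive edges of $\ell$. Up to translation by $\langle b\rangle$ there are finitely many choices for these edges. The $K$-neighborhoods of finitely many cosets intersect inside a bounded neighborhood of the intersection of their stabilizers, which here is $P$. So $d(g,N)$ is bounded in terms of $K$.

Hence, along a path of length $l$ which stays far enough from $N$, the function $t$ changes by at most $(m+1)(l/K+1)$. Since $K$ is arbitrary, $t_\om$ is constant on each open ball disjoint from $N_\om$.
\end{proof}

By Lemma~\ref{lem_constant}, $t_\om$ takes only countably many values on $\spt T\setminus N_\om$. So for almost every $y\in\R$ the slice $\langle T,t_\om,y\rangle$ is a $(k-1)$-cycle in $P_\om\times\{y\}$. If $k\ge2$, it gives no mass to $(A_0)_\om\times\{y\}$, by Theorem~\ref{thm_hks}. If $k=1$, it is a boundary supported at one point, so it is zero. The part of $T$ on $Q_\om\cong\R^k$ is given by an integrable multiplicity function, and $t_\om$ is a coordinate there. By Fubini's theorem this function vanishes. Thus $\|T\|(Q_\om)=0$.

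\subsection{Subgroups fixing a vertex}
Suppose now that $A$ fixes a vertex. By (F2) and (F3), after passing to a finite index subgroup we may assume that all finite index subgroups of $A$ have the same smallest parabolic overgroup $P$. We take $P$ standard, with retraction $r$. Let $\cT_0$ be the subtree fixed by $P$. It is nonempty, and it contains every edge fixed by a finite index subgroup of $A$.

\begin{lem}
The tree $\cT_0$ is finite.
\end{lem}

\begin{proof}
Let $a$ be a pure element of the normalizer $N(P)$. As in \eqref{eq_normalizer}, $r(a)^{-1}a$ commutes with $A$. It lies in the kernel of $r$, which meets $A$ trivially. Since $A$ is highest and $G$ is torsion-free, $a=r(a)$. So $P$ has finite index in $N(P)$.

If $P$ fixes a vertex $gG_Y$, then by (F2) we can choose the representative $g$ so that $g^{-1}Pg$ is standard. For each standard parabolic subgroup, the elements $g$ conjugating $P$ to it form at most one coset $N(P)g$. This coset accounts for at most $[N(P):P]$ vertices of the form $gG_Y$.
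\end{proof}

For each vertex $v$ of $\cT_0$, the group $A$ is Morse in the stabilizer of $v$, by induction. This stabilizer is undistorted by (F1), and is at finite Hausdorff distance from $X_v$. So Theorem~\ref{thm_hks} applies in the limits of $X_v$.

\begin{lem}\label{lem_null}
Let $e_n$ be edges with exactly one endpoint in $\cT_0$. Then the limit of the cosets $X_{e_n}$ meets $Q_\om$ in an $\mathcal H^k$-null set.
\end{lem}

\begin{proof}
We may assume that the endpoint in $\cT_0$ is a fixed vertex $v$. Put $f_n(a)=d(a,X_{e_n})$ for $a\in A$.

For each $K$, the radii of the balls in $A$ on which $f_n\le K$ are bounded independently of $n$. Indeed, for $a$ in such a ball, the edge $a^{-1}e_n$ belongs to the finite set of edges whose cosets meet the $K$-ball about $1$. If the ball were large, a nontrivial power of each basis element of $A$ would fix $e_n$. Then $e_n$ would lie in $\cT_0$.

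Suppose the intersection has positive measure. At a density point, the distance to the limit of the $X_{e_n}$ vanishes to first order along $Q_\om$. After renumbering, we obtain balls in $A$ of radii $\mu_n\to\infty$ on which $f_n=o(\mu_n)$. By the previous paragraph, the concentric balls of radii $\mu_n/2$ contain points where $f_n\to\infty$. Start at such a point, and let $K_n\to\infty$ slowly. Whenever $f_n$ more than doubles within distance $K_nf_n(a)$ of the current point $a$, move to a point where it does. The distances moved grow geometrically and sum to $o(\mu_n)$. So the process stops at a point $a_n$ such that $\lambda_n=f_n(a_n)\to\infty$, and $f_n\le2\lambda_n$ within distance $K_n\lambda_n$ of $a_n$.

Take the asymptotic cone $Z$ of $X_v$ with base points $a_n$ and scales $\lambda_n$. The limit $Q'$ of $A$ lies within distance $2$ of the limit $C'$ of the $X_{e_n}$, and the base point $p$ is not in $C'$. By (F1) there is a $1$-Lipschitz retraction $Z\to C'$. It moves points of $Q'$ by at most $4$. Using the bicombing, a large sphere about $p$ in $Q'$ is homotopic in $Z\setminus\{p\}$ to its image in $C'$. That image bounds the image of the ball, inside $C'$. This contradicts Theorem~\ref{thm_hks}(3).
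\end{proof}

For a subtree $\cT'$, let $X(\cT')$ be the union of its vertex cosets. We define a $1$-Lipschitz retraction $q_{\cT'}\colon G\to X(\cT')$. If $g\notin X(\cT')$, let $e$ be the first edge on the path from $\cT'$ to $\eta(g)$, and apply to $g$ a fixed retraction onto $X_e$ given by (F1). We use the same notation for the limit map. Each point outside $X(\cT')_\om$ has a neighborhood which it sends into the limit of a single sequence of such cosets $X_e$.

Put $T_0=(q_{\cT_0})_\#T$. The part of $T$ outside $X(\cT_0)_\om$ is pushed into countably many of the limits in Lemma~\ref{lem_null}. So $T$ and $T_0$ have the same restriction to $Q_\om$.

If $\cT_0$ has more than one vertex, remove a leaf $v$ to obtain $\cT_1$, and put $T_1=(q_{\cT_1})_\#T_0$. The cycle $T_0-T_1$ is supported in $(X_v)_\om$, so it gives no mass to $Q_\om$. Continuing, we reach a cycle supported in the limit of one vertex coset, which again gives no mass to $Q_\om$. Hence $\|T\|(Q_\om)=0$. This completes the proof of Theorem~\ref{thm_fc}. \qed

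\section{Coxeter groups and the main theorem}\label{sec_coxeter}

As expected in \cite{HKS}, the Coxeter case follows from known structure theory. The description of $A$ in the next proof goes back to \cite[Section 6.8]{Kr2}.

\begin{thm}\label{thm_coxeter}
Every nontrivial highest abelian subgroup $A$ of a finitely generated Coxeter group $W$ is Morse.
\end{thm}

\begin{proof}
Let $\Sigma$ be the Davis complex. For a set $I$ of generators, let $\Sigma_I\subset\Sigma$ be the convex subcomplex corresponding to $W_I$. Passing to a finite index subgroup and conjugating, assume that all finite index subgroups of $A$ have the same parabolic closure $W_I$. Then the irreducible components $I_1,\dots,I_l$ of $I$ generate infinite groups.

Let $A_j$ be the projection of $A$ to $W_{I_j}$. Since $A$ is highest, it has finite index in $\prod A_j$. If $I_j$ is affine, then for the same reason $A_j$ has finite index in $W_{I_j}$. Otherwise we use that a subgroup of an infinite, irreducible, non-affine Coxeter group which lies in no proper parabolic subgroup contains a rank one isometry \cite[Section 4]{CF}. So $A_j$ is virtually cyclic and has a Morse axis. Products of Morse flats are Morse \cite[Corollary 7.5]{HKS}. Thus a finite index subgroup of $A$, again called $A$, acts cocompactly on a flat $F$ which is Morse in $\Sigma_I$.

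Let $I^\perp$ be the set of generators outside $I$ commuting with $I$, and put $J=I\cup I^\perp$. The normalizer of $W_I$ is $W_J$, see \cite{Deo} and \cite[Section 3.1]{Kr2}. Since $A$ is highest, $W_{I^\perp}$ is finite. So $\Sigma_J$ is the product of $\Sigma_I$ and a compact cell, and $F$ bounds no half-flat in $\Sigma_J$.

A periodic flat in a proper $\mathrm{CAT}(0)$ space is Morse if and only if it bounds no half-flat \cite[Corollary 1.19]{HKS}. Suppose $F$ bounds a half-flat $H=F\times[0,\infty)$ in $\Sigma$. The distance to $\Sigma_J$ is convex, vanishes on $F$, and does not vanish on all of $H$. So it is unbounded on $H$, and some wall $U$ disjoint from $\Sigma_J$ separates a point of $H$ from $\Sigma_J$. The closed side of $U$ containing $F$ meets $H$ in a proper closed convex subset containing $F$. This subset is a slab $F\times[0,s]$, and $F\times\{s\}\subset U$.

All $A$-translates of $U$ therefore pass within distance $s$ of a fixed point of $F$. There are finitely many such walls, so the reflection in $U$ commutes with a finite index subgroup of $A$. It then normalizes the parabolic closure $W_I$, and lies in $W_J$. But in that case $U$ meets $\Sigma_J$, a contradiction.
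\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm_coxeter} in case (a) and Theorem~\ref{thm_fc} in case (b). In case (c) it follows from (D1) and Theorems~\ref{thm_criterion} and~\ref{thm_upp}.

If (3) fails, then $Q_\om$ lies in a subset of $X_\om$ homeomorphic to $\R^{k+1}$. Since $\tilde H_{k-1}(\R^{k+1}\setminus\{0\})=0$, Theorem~\ref{thm_hks} shows that (2) fails. Finally, if (1) fails, then a finite index subgroup of $A$ lies in a subgroup $\Z^{k+1}$. This subgroup is undistorted, so (3) fails.
\end{proof}

\end{document}
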